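\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Hom}{\mathrm{Hom}_S}
\newcommand{\Ext}{\mathrm{Ext}_S}
\begin{document}

\begin{center}
{\bf NON-LOCAL AND NON-LAGRANGIAN DEFORMATIONS\\ OF CHIRAL TWO-FORMS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{5mm}
\centerline{ABSTRACT}
\begin{quote}\small
Coinciding M5-branes call for a non-abelian chiral two-form, and such a field is known not to arise from a local deformation of the free action. We show that the obstruction survives when locality is relaxed, the action is given up and further fields are added. If the vertices are smooth functions of the momenta, a redefinition of the same kind restores the free two-form gauge transformations to all orders, also in the presence of matter, Yang-Mills fields and (super)gravity. If the cubic vertices are merely continuous, the vectors that descend from the two-forms in five dimensions still have an abelian gauge algebra. This last statement fails for bounded discontinuous vertices.
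\end{quote}
\vspace{5mm}

The world-volume of an M5-brane carries a two-form with self-dual curvature, five scalars and their fermionic partners \cite{str}. Several coinciding branes wrapped on a small circle become D4-branes, and the vectors that descend from the two-forms must then be the gauge fields of a five-dimensional Yang-Mills theory. One would like to see this non-abelian structure already in six dimensions.

Geometric arguments against non-abelian two-forms were given in \cite{teit}, and the local interactions of non-chiral forms were classified in \cite{HK}. For chiral two-forms the basic result is due to Bekaert, Henneaux and Sevrin \cite{BHS1,BHS2}: no local deformation of the free action changes the gauge symmetry, at any order in the coupling. Related obstructions appear in \cite{BC,CHR}.

Three ways out were listed in \cite{BHS3}. The first, regarded there as the most likely, is non-locality. The second is a richer field content, for which rigidity was expected to persist but was not proved in general. The third is a theory not connected to the free one. Models that are non-local in one direction \cite{HHM,CK} and models with additional gauge fields \cite{SSW} have since been constructed. One may also ask for field equations only, without an action \cite{SW}; for the fake-flat connections used there, the theory is known to be locally abelian in a suitable gauge \cite{gastel,SS}.

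In this letter we treat non-locality, additional fields and the absence of an action together. Some condition must replace locality, since deformations are never obstructed if arbitrarily singular vertices are admitted \cite{BH}. We show that smoothness in the momenta gives the full no-go theorem, and that continuity already excludes Yang-Mills theory in five dimensions. We assume translation invariance but not Lorentz invariance.

We start from a linear theory with finitely many bosonic and fermionic variables $\Phi^\alpha$ (fields, ghosts and antifields) and a BRST differential $s$ with constant coefficients. No action is needed to define $s$ \cite{BGST,KLS}. The variables include $N$ two-forms with their ghosts,
\begin{equation}
sA^I_{ab}=\partial_aC^I_b-\partial_bC^I_a,\qquad sC^I_a=\partial_a\eta^I,\qquad s\eta^I=0 .
\label{free}
\end{equation}
For every other variable, $s\Phi^\alpha$ is assumed to contain $A$, $C$, $\eta$ only through the curvatures $F^I=dA^I$.

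Both usual descriptions of a chiral two-form are of this type. In the action of \cite{HT}, used in \cite{BHS1}, the indices $a,b$ are spatial and there are antifields $A^*,C^*,\eta^*$. In the covariant description $a,b=0,\dots,5$, and the only antifield is an anti-self-dual three-form with $sA^{*I}=F^I-{*F^I}$. This equation obeys no Noether identity, because at $k^2\neq0$ any anti-self-dual $\omega$ is a multiple of the anti-self-dual part of $k\wedge\iota_k\omega$.

Let $S=\mathbb C[\partial_0,\dots,\partial_5]$, and let $E$ be the space of linear combinations of the $\Phi^\alpha$ and their derivatives. It is a complex of free $S$-modules, graded by ghost number, with differential $s$. As usual, the antifields are required to account for all Noether identities:
\begin{equation}
H^g(E)=0\quad\mbox{for } g<0 .
\label{KT}
\end{equation}
Three integers will matter:
\begin{itemize}
\item $r$ is the highest antifield number, so that $E^g=0$ for $g<-r$;
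\item $q$ is the highest ghost number with $H^q(E)\neq0$;
\item $e$ is the dimension of the union $\Sigma$ of the supports of the modules $H^g(E)$, $g\geq1$. This is the set of complex momenta at which there are non-trivial reducibility parameters.
\end{itemize}
A covariant chiral two-form has $(r,q,e)=(1,2,0)$, since only the undifferentiated $\eta$ survives at positive ghost number. In the description of \cite{HT} its time derivatives survive as well, and $(r,q,e)=(3,2,1)$. A non-chiral two-form has $(3,2,0)$. Maxwell fields, gravitini, gravitons and Fronsdal fields have $(2,1,0)$, because their Killing parameters form finite-dimensional spaces. Scalars, spinors and massive fields without gauge symmetry have $r=1$ and no ghosts. For a collection of fields one takes the maximum of each entry. Hence {\it every} collection of the fields just listed obeys
\begin{equation}
r+q+e\leq6,\qquad q\leq3 .
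\label{cond}
\end{equation}

A deformation is an odd derivation of ghost number one,
\begin{equation}
\hat s=s+X_2+X_3+\cdots,\qquad \hat s^2=0,
\end{equation}
where the series is formal and $X_n$ is a vertex of degree $n$,
\begin{equation}
X_n\Phi^\alpha=X^\alpha_{\beta_1\dots\beta_n}(k_1,\dots,k_n)\,\Phi^{\beta_1}\cdots\Phi^{\beta_n}.
\label{vertex}
\end{equation}
Here $k_j=-i\partial$ acts on the $j$-th factor, and the symbol $X^\alpha_{\beta_1\dots\beta_n}$ is graded symmetric. Thus $X_2$ is what is usually called the cubic vertex. The derivation $\hat s$ encodes the non-linear field equations, their gauge transformations and the gauge algebra. Any change of the linearized theory is regarded as part of $s$.

We call a vertex {\it local} if its symbol is a polynomial, and {\it smooth} if its symbol is a $C^\infty$ function on $\mathbb R^{6n}$. Smooth vertices act on superpositions of plane waves. They include Moyal products, exponential form factors and all position-space kernels that decay faster than any power. Each class is closed under commutators. A redefinition is a succession of maps $\hat s\to e^Z\hat se^{-Z}$, where the $Z$ are even vertices of ghost number zero and increasing degree $\geq2$.

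The deformation is {\it variational} if the variables come in field-antifield pairs, $s=(W,\cdot)$ and $X_n=(w_{n+1},\cdot)$. The symbols of the functionals $w_{n+1}$ are then polynomial, or smooth, on the subspace $k_1+\dots+k_{n+1}=0$.

Finally, let $E_0\subset E$ be the submodule generated by the curvatures $F^I_{abc}$ and by all variables other than $A,C,\eta$. A vertex is of {\it curvature type} if the right-hand side of (\ref{vertex}) is a sum of products of $n$ such generators, with coefficients in the class considered.

\medskip\noindent
{\bf Theorem 1.} {\it Assume (\ref{KT}) and (\ref{cond}). Every local (respectively smooth) deformation can be brought, by a local (respectively smooth) redefinition, to a form in which all $X_n$ are of curvature type. If the deformation is variational, the redefinition can be chosen canonical.}
\medskip

In the new variables $C$ and $\eta$ occur in $\hat s$ only through the linear terms (\ref{free}). The two-form gauge transformations are therefore exactly $\delta A^I=d\Lambda^I$, with all other fields inert. They commute with every gauge transformation of the theory, and the field equations contain $A^I$ only through $dA^I$. If there is an action, it is invariant under them off shell. The remaining gauge transformations may shift $A^I$, as in the Green-Schwarz mechanism, but the shift does not involve the bare two-forms. For cubic and higher vertices, the six-dimensional theorem of \cite{BHS1,BHS2} is the local, variational case without other gauge fields.

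The proof does not compute the BRST cohomology. It shows that the cohomology vanishes modulo vertices of curvature type, a statement which can then be carried from polynomials to smooth functions. We begin with local vertices.

The submodule $E_0$ is stable under $s$. The quotient $Q=E/E_0$ is generated by $A$ (modulo $F$), $C$ and $\eta$, in ghost numbers $0,1,2$. It is the Koszul complex of the $\partial_a$, truncated at two-forms, so its cohomology lies in ghost number two only.

Fix $n\geq2$. Let $Y^b_n$ be the direct sum of all $n$-fold tensor products over $\mathbb C$ having $Q$ in $b$ of the slots and $E$ in the others. On these products $S$ and $s$ act by the Leibniz rule. The $n$-th tensor power of the two-term complex $E\to Q$ gives, by the K\"unneth formula, an exact sequence
\begin{equation}
0\to E_0^{\otimes n}\to Y_n^0\xrightarrow{\ \pi\ }Y_n^1\xrightarrow{\ \pi\ }\cdots\xrightarrow{\ \pi\ }Y_n^n\to0 ,
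\label{res}
\end{equation}
where $\pi$ is the alternating sum of the projections $E\to Q$ in the various slots. It commutes with $s$ and with derivatives acting on any one slot. Put
\begin{equation}
G^b=\Hom(E,Y^b_n),\qquad D=[s,\cdot\,].
\end{equation}
Since $E$ is free, $\pi$ is exact on $G^b$ for $b\geq1$. The space $G^0$ consists of the local vertices of degree $n$ before symmetrization, and the kernel of $\pi$ in $G^0$ consists of those of curvature type.

\medskip\noindent
{\bf Lemma.} {\it For $1\leq b\leq n$, the cohomology of $D$ in $G^b$ vanishes at ghost number $2-b$.}
\medskip

This is a relative of the vanishing theorems for characteristic cohomology \cite{BBH}. To prove it we use two standard facts. First, let $Y$ be a bounded complex of $S$-modules. Filtering $E$ by its truncations shows that $H^j\Hom(E,Y)$ vanishes provided
\begin{equation}
\Ext^{\,j+g}(H^g(E),Y)=0\quad\mbox{for }0\leq g\leq q .
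\label{ext}
\end{equation}
Here Ext denotes hyper-Ext, which vanishes below the lowest degree in which $Y$ has cohomology. Second, if $M$ is finitely generated with support of dimension at most $e$, then $\Ext^i(M,L)=0$ for every free module $L$ and every $i<6-e$ \cite[ch.~18]{Eis}.

For $b=n$, the complex $Y=Q^{\otimes n}$ has cohomology only at ghost number $2n$. By (\ref{ext}), $G^n$ has none below $2n-q$. This exceeds $2-n$ because $n\geq2$ and $q\leq3$.

For $b<n$, each summand of $Y_n^b$ has the form $E\otimes K$, where $K$ contains at least one factor $Q$. By (\ref{KT}), $K$ has no cohomology below ghost number two. We claim that the same holds for $\Hom(E,E\otimes K)$; this suffices, since $2-b\leq1$. The functor $K\mapsto\Hom(E,E\otimes K)$ is exact and preserves quasi-isomorphisms. Filtering $K$ by its truncations, we may therefore take $K$ to be a single module placed at ghost number zero, and we must exclude cohomology at $j<0$.

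Now $Y=E\otimes K$ is a complex of {\it free} modules, whatever $K$ is. Indeed, if $\kappa_i$ is a basis of $K$ over $\mathbb C$, the $\Phi^\alpha\otimes\kappa_i$ form a basis of $Y$ over $S$, as one sees by integrating by parts all derivatives on the first factor. Moreover, $Y$ vanishes below degree $-r$ and has no cohomology below degree zero. The latter property gives (\ref{ext}) for $g=0$. For $g\geq1$, the second fact gives $\Ext^i(H^g(E),Y)=0$ for all $i<6-e-r$. Since $j+g<q\leq6-e-r$, condition (\ref{ext}) holds again. This proves the lemma.

Now let $x\in G^0$ have ghost number one, and suppose that $Dx$ is of curvature type, $\pi Dx=0$. Then $\pi x$ is $D$-closed, and the lemma yields step by step the descent
\begin{equation}
\pi x=Dy_1,\quad \pi y_1=Dy_2,\quad\dots,\quad\pi y_{n-1}=Dy_n,
\label{down}
\end{equation}
with $y_b\in G^b$ of ghost number $1-b$. We climb back using the exactness of $\pi$. Write $y_n=\pi z_{n-1}$. Then $y_{n-1}-Dz_{n-1}$ is annihilated by $\pi$, so it equals $\pi z_{n-2}$. Continuing in this way, we reach $y_1-Dz_1=\pi z_0$, and hence
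\begin{equation}
\pi(x-Dz_0)=0 .
\label{up}
\end{equation}
In other words,
\begin{equation}
H^1(G^0/\ker\pi)=0 .
\label{key}
\end{equation}

In the variational case we need $z_0$ to derive from a functional. Let $\tilde G^b$ be $Y^b_{n+1}$ modulo total derivatives, with differential $s$. Then $\tilde G^0$ is the space of unsymmetrized local functionals of degree $n+1$. We repeat the descent starting from an element of $\tilde G^0$ of ghost number zero. Two properties have to be checked.

The first is $H^{1-b}(\tilde G^b)=0$ for $1\leq b\leq n+1$. For $b\leq n$, every summand contains a factor $E$. Integrating by parts off that factor and using the antibracket identifies the summand with one of $G^b$, the ghost number being raised by one. The lemma then applies. For $b=n+1$ the property is trivial, since $Q$ has no elements of negative ghost number.

The second is the exactness of $\pi$ on $\tilde G^b$, $b\geq1$. It is needed only at negative ghost numbers, because $y_b$ now has ghost number $-b$. There $Y^{n+1}_{n+1}$ vanishes, and the other $Y^b_{n+1}$ are free since they contain a factor $E$. The sequence $Y^0_{n+1}\to\dots\to Y^n_{n+1}\to0$ therefore splits, and it stays exact modulo total derivatives. We conclude that
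\begin{equation}
H^0(\tilde G^0/\ker\pi)=0 .
\label{keyL}
\end{equation}
For a symmetric functional $w$, the condition $\pi w=0$ says exactly that $(w,\cdot)$ is of curvature type. Indeed, under the above identification the first $n$ components of $\pi w$ are those of $\pi(w,\cdot)$, and the last one is related to them by a permutation.

We turn to smooth vertices. The $G^b$ are modules over the ring $P$ of polynomials in $k_1,\dots,k_n$, and both $D$ and $\pi$ are $P$-linear. This is the reason for postponing the symmetrization. The module $G^0$ is free of finite rank, so the smooth vertices form the complex $R\otimes_PG^0$, with $R=C^\infty(\mathbb R^{6n})$.

By a theorem of Malgrange \cite[ch.~VI]{Mal}, the ring of germs of smooth functions at a point is flat over the ring of germs of real-analytic functions. The latter is flat over $P$. An exact sequence of polynomial matrices therefore stays exact on smooth germs, and on global smooth functions by a partition of unity. So $R$ is flat over $P$. It follows that $R\otimes_P\ker\pi$ is the space of smooth vertices of curvature type, and that
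\begin{equation}
H^1\big(R\otimes_PG^0/R\otimes_P\ker\pi\big)=R\otimes_PH^1(G^0/\ker\pi)=0 .
\end{equation}
The same argument applies to (\ref{keyL}), with $P$ and $R$ the functions on $k_1+\dots+k_{n+1}=0$. In all cases, permutations of the slots and complex conjugation commute with the differential and preserve $\ker\pi$. If $x$ is symmetric and real, averaging makes $z_0$ symmetric and real as well.

The theorem now follows by induction. A vertex of curvature type sends each generator of $E_0$ to products of such generators, since $XF^I=d(XA^I)$. These vertices are therefore closed under commutators. Suppose that $X_2,\dots,X_{n-1}$ are of curvature type. At degree $n$, nilpotency gives
\begin{equation}
[s,X_n]=-\frac12\sum_{m=2}^{n-1}[X_m,X_{n+1-m}],
\end{equation}
so $[s,X_n]$ is of curvature type. By (\ref{key}) or its smooth version, there is a $Z$ of degree $n$ such that $X_n-[s,Z]$ is of curvature type. In the variational case (\ref{keyL}) allows us to take $Z=(z,\cdot)$. Conjugation by $e^Z$ replaces $X_n$ by $X_n-[s,Z]$ and leaves the lower vertices alone. Each degree is affected by finitely many steps, and Theorem 1 is proved.

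For the field content of the M5-branes the result can be made explicit. Take $N$ tensor multiplets $(A,\phi,\psi)$ in the covariant description. Then $E_0$ has no element of positive ghost number, so a deformation of curvature type acts only on the antifields. {\it Up to redefinitions, all local or smooth deformations have the free gauge symmetry and field equations of the form}
\begin{equation}
F-{*F}=V(F,\phi,\psi),\qquad \Box\phi=U(F,\phi,\psi),\qquad\Gamma^\mu\partial_\mu\psi=\chi(F,\phi,\psi).
\end{equation}
Here $V$ is anti-self-dual, and $V,U,\chi$ are series of local or smooth vertices. Conversely, every such choice is consistent, since $\hat s$ annihilates $F$, $\phi$ and $\psi$. In the local case the redefinitions can be chosen to respect Lorentz invariance and R-symmetry when the deformation does, because $G^0$ is a sum of finite-dimensional representations of these semisimple groups.

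The same proof works for $p$-forms, $p\geq2$, in ${\cal D}$ dimensions. The cohomology of $Q$ then lies at ghost number $p$. The two bounds in the proof of the lemma become $pn-q$ and $p+\min(0,{\cal D}-e-r-q)$, so (\ref{cond}) is replaced by
\begin{equation}
r+q+e\leq{\cal D}+p-2,\qquad q\leq2p-1 .
\end{equation}
This covers the chiral four-form with the field content of type IIB supergravity. It just fails for two-forms in four dimensions, where the Freedman-Townsend coupling \cite{FT} exists.

The first bound in (\ref{cond}) cannot be raised. Add a flat connection $a$, collected with its ghost $c$ and its antifields in a form ${\bf a}=c+a+a^*_2+\dots+a^*_6$. Let ${\bf A}=\eta+C+A+A^*$ take values in a non-trivial representation of its Lie algebra. With $\hat s$ anticommuting with $d$, set
\begin{equation}
\hat s{\bf a}=-d{\bf a}-{\bf a}^2,\qquad\hat s{\bf A}=-d{\bf A}-{\bf a}{\bf A},
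\end{equation}
where the second equation is taken modulo self-dual three-forms and forms of higher degree. These form a differential ideal, so $\hat s^2=0$. Here $(r,q,e)=(5,2,0)$. The term $c\eta$ in $\hat s\eta$ cannot be removed, because every $[s,Z]$ vanishes when all momenta do.

Such additional fields do not help with the M5-branes, however, and neither does a moderate loss of smoothness. The next result needs no restriction on $r$, $q$ or $e$. Let $v$ be a constant one-form, spatial in the description of \cite{HT}, and consider the constant gauge parameters $\Lambda^I=t^Iv$, with $t\in\mathbb R^N$.

\medskip\noindent
{\bf Theorem 2.} {\it Suppose that $[s,X_2]=0$ and that the symbol of $X_2$ is continuous. Then the transformation with parameter $tv$, taken to first order in the fields, maps every plane-wave solution of the linear theory with momentum $k\notin\Sigma$ to a pure gauge configuration. Moreover, the term quadratic in $C$ in $\hat sC$ vanishes on any two such parameters $tv$ and $t'v$.}
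\medskip

For the proof, evaluate $s\Phi$ and $X_2\Phi$ on plane waves. This defines a linear map $\ell_1$ and a bilinear map $\ell_2$. The map $\ell_1$ sends gauge parameters to the corresponding pure gauge fields, and fields to the left-hand sides of their linear equations. The condition $[s,X_2]=0$ reads
\begin{equation}
\ell_1\ell_2(u,u')\pm\ell_2(\ell_1u,u')\pm\ell_2(u,\ell_1u')=0 .
\end{equation}
Let $\lambda_\epsilon$ be the wave $C^I=t^Iv\,e^{i\epsilon v\cdot x}$. For $\epsilon\neq0$ it equals $\ell_1u$, where $u$ is the wave $\eta^I=t^Ie^{i\epsilon v\cdot x}/(i\epsilon)$. Hence, for any wave $u'$ of momentum $k$ with $\ell_1u'=0$,
\begin{equation}
\ell_2(\lambda_\epsilon,u')\in{\rm Im}\,\ell_1(k+\epsilon v),\qquad\epsilon\neq0 .
\label{soft}
\end{equation}

First let $u'$ be a solution with $k\notin\Sigma$. Near $k$ the sequence $E^0\to E^1\to\dots\to0$ is exact at positive ghost number, hence split. The gauge generators thus have constant rank near $k$, and their image varies continuously. We may then let $\epsilon\to0$ in (\ref{soft}), which gives the first statement.

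Next let $u'=\lambda'_{-\epsilon}$, built from $t'$. The total momentum is zero, and by (\ref{free}) the image of $\ell_1(0)$ has no $C$-component. So
\begin{equation}
\ell_2(\lambda_\epsilon,\lambda'_{-\epsilon})\big|_C=0,\qquad\epsilon\neq0 ,
\label{jump}
\end{equation}
and by continuity this holds at $\epsilon=0$ too. This proves Theorem 2. It is a perturbative counterpart, valid without locality, of the fact that higher-form global symmetries are abelian and do not act on point particles \cite{GKSW}.

Take $v=dx^5$ and reduce along $x^5$. The $C^I_5$ become the ghosts of the vectors $A^I_{\mu5}$, and the constant parameters $tv$ generate their global gauge group. By Theorem 2 its structure constants vanish, and no wave with $k\notin\Sigma$ is charged under it. Continuity holds in particular whenever the position-space kernel of $X_2$ is a finite sum of derivatives of integrable functions.

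Continuity cannot be weakened to boundedness. In the covariant description, let $I$ be an adjoint index of a non-abelian Lie algebra, and let $c_0$ be the zero-momentum amplitude of $C_5$. Set $\hat sc_0=-\frac12[c_0,c_0]$, and $\hat s\Phi=s\Phi-[c_0,\Phi]$ for all other amplitudes. This is nilpotent, because $s$ vanishes at zero momentum and commutes with the Lie algebra. Its symbol is bounded, and both conclusions of Theorem 2 fail.

Equation (\ref{jump}) itself uses no regularity, and it also holds on a circle of radius $\rho$, for $\epsilon\in\mathbb Z/\rho$, $\epsilon\neq0$. The non-abelian bracket of two zero modes of $C_5$ can therefore never be shared by a pair of opposite Kaluza-Klein modes. This jump is present in the model of Ho, Huang and Matsuo \cite{HHM}, whose commutators never involve two Kaluza-Klein modes. We see that it is forced.

To conclude, {\it no perturbative six-dimensional theory whose cubic vertices are continuous in the momenta, Lagrangian or not, can turn the two-forms (\ref{free}) into the Yang-Mills fields of coinciding D4-branes.} Our results concern formal expansions about a translation-invariant vacuum, with the gauge symmetries and Noether identities counted by the linear theory. In the smooth case we have not controlled the growth of the redefinition at large momenta. Additional fields that violate (\ref{cond}) are covered by Theorem 2 only. What remains open for the M5-branes is a theory that is singular at zero momentum, or one that admits no such expansion.

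\begin{thebibliography}{99}
\bibitem{str} A. Strominger, Phys. Lett. {\bf B383} (1996) 44, {\tt hep-th/9512059}
\bibitem{teit} C. Teitelboim, Phys. Lett. {\bf 167B} (1986) 63
\bibitem{HK} M. Henneaux and B. Knaepen, Phys. Rev. {\bf D56} (1997) 6076, {\tt hep-th/9706119}
\bibitem{BHS1} X. Bekaert, M. Henneaux and A. Sevrin, Phys. Lett. {\bf B468} (1999) 228, {\tt hep-th/9909094}
\bibitem{BHS2} X. Bekaert, M. Henneaux and A. Sevrin, Commun. Math. Phys. {\bf 224} (2001) 683, {\tt hep-th/0004049}
\bibitem{BC} X. Bekaert and S. Cucu, Nucl. Phys. {\bf B610} (2001) 433, {\tt hep-th/0104048}
\bibitem{CHR} B. Czech, Y.-t. Huang and M. Rozali, JHEP {\bf 1210} (2012) 143, {\tt arXiv:1110.2791}
\bibitem{BHS3} X. Bekaert, M. Henneaux and A. Sevrin, Nucl. Phys. Proc. Suppl. {\bf 88} (2000) 27, {\tt hep-th/9912077}
\bibitem{HHM} P.-M. Ho, K.-W. Huang and Y. Matsuo, JHEP {\bf 1107} (2011) 021, {\tt arXiv:1104.4040}
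\bibitem{CK} C.-S. Chu and S.-L. Ko, JHEP {\bf 1205} (2012) 028, {\tt arXiv:1203.4224}
\bibitem{SSW} H. Samtleben, E. Sezgin and R. Wimmer, JHEP {\bf 1112} (2011) 062, {\tt arXiv:1108.4060}
\bibitem{SW} C. Saemann and M. Wolf, Commun. Math. Phys. {\bf 328} (2014) 527, {\tt arXiv:1205.3108}
\bibitem{gastel} A. Gastel, {\it Canonical gauges in higher gauge theory}, {\tt arXiv:1810.06278}
\bibitem{SS} C. Saemann and L. Schmidt, {\it Towards an M5-brane model II: metric string structures}, {\tt arXiv:1908.08086}
\bibitem{BH} G. Barnich and M. Henneaux, Phys. Lett. {\bf B311} (1993) 123, {\tt hep-th/9304057}
\bibitem{BGST} G. Barnich, M. Grigoriev, A. Semikhatov and I. Tipunin, Commun. Math. Phys. {\bf 260} (2005) 147, {\tt hep-th/0406192}
\bibitem{KLS} D. S. Kaparulin, S. L. Lyakhovich and A. A. Sharapov, JHEP {\bf 1109} (2011) 006, {\tt arXiv:1106.4252}
\bibitem{HT} M. Henneaux and C. Teitelboim, Phys. Lett. {\bf B206} (1988) 650
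\bibitem{BBH} G. Barnich, F. Brandt and M. Henneaux, Commun. Math. Phys. {\bf 174} (1995) 57, {\tt hep-th/9405109}
\bibitem{Eis} D. Eisenbud, {\it Commutative Algebra with a View Toward Algebraic Geometry}, Springer (1995)
\bibitem{Mal} B. Malgrange, {\it Ideals of Differentiable Functions}, Oxford University Press (1966)
\bibitem{FT} D. Z. Freedman and P. K. Townsend, Nucl. Phys. {\bf B177} (1981) 282
\bibitem{GKSW} D. Gaiotto, A. Kapustin, N. Seiberg and B. Willett, JHEP {\bf 1502} (2015) 172, {\tt arXiv:1412.5148}
\end{thebibliography}
\end{document}
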